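# Characterizing weak shot-to-shot errors in many-body quantum simulation with a near-optimal number of shots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamiltonian applied by an analog quantum simulator has a systematic offset and fluctuates between shots. Fluctuations of size $\sigma\ll1$ shift local expectation values at short times by only $O(\sigma^2)$, so existing rigorous learning guarantees call for about $\sigma^{-4}$ shots to resolve them. We show that $\sigma^{-2}$ shots suffice, up to logarithmic factors, for every finite-range Hamiltonian. The protocol counts a measurement outcome that the interacting mean Hamiltonian almost never produces. It uses product states, uninterrupted quenches and single-qubit readout, and assumes neither thermalization nor Gaussian statistics. It also learns and separates unknown Markovian noise of strength $\gamma$. All variances are then found to accuracy $\zeta\lesssim\sigma^2$ in $\tilde O((\sigma^2+\gamma)/\zeta^2)$ shots, and we prove that no quench protocol does better. We also determine the cost of learning spatial correlations from product inputs. Separable readout requires $\zeta^{-2}$ shots, whereas one two-qubit gate before readout restores the faster rate.

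---

*Introduction:* An analog simulator implements a many-body evolution as a single operation, so its errors are best measured while the full Hamiltonian is on. Prakash and Hebbe Madhusudhana [1] proposed to do this by monitoring the target energy. Its late-time shift estimates the systematic error if operators thermalize, and its early-time excursion estimates the size of the shot-to-shot fluctuations up to a constant. Their analysis omits Markovian noise, proves no shot count for a given accuracy, and leaves the covariance matrix open. The energy can also miss fluctuations entirely: an error proportional to the target Hamiltonian conserves it exactly.

The closest rigorous result is due to Montañà-López, Elben, Choi and Trivedi [2]. They learn the mean and covariance of a Gaussian ensemble of local Hamiltonians, building on the polynomial fitting of Ref. [3]. Local Lindbladians can be learned by related methods [3–5]. In these guarantees, additive accuracy $\zeta$ costs at least $\zeta^{-2}$ shots. This is optimal for dissipation as strong as the Hamiltonian [4]. A useful simulator, however, has weak noise. Resolving a variance $\sigma^2$ then costs $\sigma^{-4}$ shots, and resolving a rate $\gamma$ costs $\gamma^{-2}$. Tests for weak dissipation with better scaling are known [6], but they concern a single norm of a Markovian generator and count evolution time rather than shots.

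Here we multiply the shot count by the small factor $\sigma^2+\gamma$, up to logarithms, and prove that this is optimal. Two earlier ideas enter. The first, from quantum metrology, is that a weak random signal is best detected through an outcome that is otherwise absent [7]. The second, from state and Hamiltonian certification, is to measure most qubits and test the conditional state of the rest [8]. Our main step is to construct such an outcome locally in an interacting system. Its background stays small however large the system is and whatever errors occur far away.

*Problem Setup:* Place $N$ qubits on sites of $\mathbb Z^D$. Let $\{P_a\}$ be all nonidentity Pauli strings whose support has diameter at most $R$; we call them *terms*. Constants $C$ and $O(\cdot)$ depend only on $D$ and $R$. In each shot the device applies

$$H_h=H_{target}+\epsilon=\sum_a h_aP_a ,$$

with $h$ drawn afresh from an unknown distribution $\mu$. We assume only that

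$$\mathbb E|h_a|^n\le n!\qquad(n\ge1).\tag{1}$$

After a constant change of the time unit, this includes bounded coefficients and Gaussian coefficients of bounded mean and variance. Correlations may have any range. A quench of duration $t$ implements $\Phi_t=\mathbb E\,e^{t\mathcal L}$, where $\mathcal L=\mathcal H_h+\mathcal D_K$ and

$$\mathcal H_h\rho=-i[H_h,\rho],\qquad \mathcal D_K\rho=\sum_{a,b}K_{ab}\Big(P_a\rho P_b-\tfrac12\{P_bP_a,\rho\}\Big).$$

The unknown matrix $K\succeq0$ is the same in every shot. Its entry $K_{ab}$ vanishes unless the joint support of $P_a,P_b$ has diameter at most $R$. Define

$$\bar h=\mathbb Eh,\quad \Sigma=\mathrm{Cov}(h),\quad \sigma^2=\max_a\Sigma_{aa},\quad \gamma=\max_{a,b}|K_{ab}|\le1,\quad s=\sigma^2+\gamma .$$

The quantities sought in Ref. [1] are $\epsilon_0=H_{\bar h}-H_{target}$ and $\sigma_0^2=\mathbb E\|\epsilon-\epsilon_0\|^2$. In the normalized Hilbert–Schmidt norm, $\sigma_0^2=\mathrm{Tr}\,\Sigma$.

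A *shot* consists of an ideal preparation, one uninterrupted quench and an ideal measurement. Only classical information is kept between shots. We allow joint readout of two qubits when they form an edge of a chosen graph $\mathcal G$. A pair of terms is *covered* if their supports overlap or are joined by an edge of $\mathcal G$.

For example, consider a Rydberg Ising chain with fluctuating Rabi frequencies, detunings and couplings, and with single-atom decay and dephasing. The empty graph covers every variance and every nonzero entry of $K$. For general $K$, it suffices to join qubits within distance $R$, which gives a graph of constant degree.

*Results:* Our main result holds for every device in this model.

**Theorem 1:** Let $\mathcal G$ have maximum degree $\Delta\ge0$ and cover all pairs with $K_{ab}\ne0$. For $\eta,\delta\in(0,\frac12)$, Protocols 1 and 2 below use

$$(\Delta+1)\,\eta^{-2}\log(N/\delta)\,\mathrm{polylog}(1/\eta)$$

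shots, each with a product input and duration at most 1. With probability at least $1-\delta$, their estimates satisfy

$$|\hat h_a-\bar h_a|\le\eta,\qquad |\hat\Sigma_{ab}-\Sigma_{ab}|,\ |\hat K_{ab}-K_{ab}|\le\eta\,(\sqrt s+\eta)\tag{2}$$

for all terms and all covered pairs. Neither $\sigma$ nor $\gamma$ needs to be known. The classical computation is polynomial in $N$, $1/\eta$ and $\log(1/\delta)$.

The improvement over Refs. [2–5] is the factor $\sqrt s+\eta$. Setting $\eta=\zeta/(2\sqrt{s+\zeta})$ gives accuracy $\zeta$ in

$$\tilde O\big((\Delta+1)(s+\zeta)/\zeta^2\big)$$

shots, where $\tilde O$ hides logarithms. For $\gamma=O(\sigma^2)$, all variances are therefore found to a fixed fraction of $\sigma^2$ in $\tilde O(\sigma^{-2})$ shots. For $\sigma^2=O(\gamma)$, all rates are found to a fixed fraction of $\gamma$ in $\tilde O(\gamma^{-1})$ shots.

Long quenches, such as those of Ref. [1], cannot improve the worst-case cost of learning $\Sigma$.

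**Theorem 2:** Let $0<\sigma^2\le\frac12$, $0\le\gamma\le1$, $s=\sigma^2+\gamma$ and $0<\zeta\le\sigma^2/6$. Suppose a protocol attains accuracy $\zeta$ with probability at least $2/3$ on every device with variances at most $\sigma^2$ and rates at most $\gamma$. It may be adaptive and use any durations.

- **(a)** Estimating one variance requires $\Omega(s/\zeta^2)$ shots, even with arbitrary inputs, ancillas and measurements.
- **(b)** With product inputs and separable measurements, estimating one covariance between terms on different qubits requires $\Omega(1/\zeta^2)$ shots.
- **(c)** With product inputs and arbitrary measurements, estimating all covariances among $\Delta+1\ge2$ qubits requires $\Omega(\min\{\Delta s,1\}/\zeta^2)$ shots.

Theorem 1 and Proposition 1 below attain all three bounds up to logarithms. Part (b) is a counterpart of Tsang's limit on local measurements of weak thermal light [9]. Other entanglement advantages in sensing correlated noise appear in Ref. [10]. All proofs are in the Supplementary Information.

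*Characterizing $\epsilon_0$:* The first stage follows the randomized measurement and interpolation method of Refs. [2–4]. Choose an integer $r$, logarithmic in the inverse accuracy, and a large constant $C_0$. Put

$$\Lambda=C_0r^D,\qquad \tau=\frac1{4\Lambda},\qquad t_j=\frac\tau2\Big(1-\cos\frac{j\pi}r\Big),\quad j=0,\dots,r.\tag{3}$$

> **Protocol 1 (Systematic errors)**
>
> 1. For each $t_j$, repeatedly prepare every qubit in a random Pauli eigenstate, quench, and measure every qubit along a random Pauli axis.
> 2. Estimate the process matrices of constant-size regions.
> 3. Interpolate in $t$ and apply Eq. (S2).

**Proposition 1:** Protocol 1 finds every entry of $\bar h$, $K$ and $\Sigma$ to accuracy $\xi\in(0,\frac12)$, with probability at least $1-\delta$, in $\xi^{-2}\log(N/\delta)\,\mathrm{polylog}(1/\xi)$ shots.

This already removes the Gaussian assumption from the ensemble problem of Ref. [2], but it does not benefit from weak noise. The second stage uses only its estimate $\hat h$, clipped to $[-1,1]$.

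*Estimating $\sigma_0$ and the covariance matrix:* Consider first one qubit with Hamiltonian $(1+e)X$, where $e$ has mean zero and variance $\sigma^2$. Prepare $|0\rangle$ and measure in a basis containing $e^{-itX}|1\rangle$. That outcome has probability $\mathbb E\sin^2(et)\approx\sigma^2t^2$ and no background, so it first appears after about $(\sigma t)^{-2}$ shots.

In an interacting system the qubit becomes entangled with its neighbours, and all of its outcomes acquire a background. We remove this background by conditioning on the neighbours.

A *pivot* $J$ is a single qubit or an edge of $\mathcal G$. Let $S\subset B\subset A$ be the sets of qubits within distances $R$, $rR$ and $2rR$ of $J$. A *probe* specifies three things:

- On $J$, a product unit vector $u$ and a unit vector $v\perp u$.
- On each $k\in S\setminus J$, states $\psi_k,\varphi_k$ chosen from the vertices of a fixed regular tetrahedron on the Bloch sphere. Thus $|\langle\varphi_k|\psi_k\rangle|^2\ge1/3$.
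- On each $k\in B\setminus S$, the states $\psi_k=\varphi_k=|0\rangle$.

Write $\psi=u\otimes\bigotimes_k\psi_k$ and $\varphi=\bigotimes_k\varphi_k$. Let $\hat H_B=\sum_{a\subset B}\hat h_aP_a$, where $a\subset B$ means that $P_a$ is supported in $B$. Define

$$g(t)=\frac{\langle v,\varphi|e^{-it\hat H_B}|\psi\rangle}{\langle u,\varphi|e^{-it\hat H_B}|\psi\rangle},\qquad \langle\omega(t)|=\langle v|-\tilde g(t)\langle u|,\tag{4}$$

where $\tilde g$ is the Taylor polynomial of $g$ of degree $r$. A *click* is the outcome proportional to $\omega(t)$ on $J$, together with $\varphi$ on $B\setminus J$. Let $f(t)$ be its probability multiplied by $\|\omega(t)\|^2$.

Suppose that $d=\bar h-\hat h$ satisfies $\|d\|_\infty\le\xi$. We show that clicks are rare throughout $[0,\tau]$:

$$f(t)\le C\,(s+\xi^2+2^{-r}).\tag{5}$$

Their shot noise is correspondingly small. They still carry the required information. Put $c_a=\langle v,\varphi|P_a|\psi\rangle$ for terms touching $J$, and $c_a=0$ otherwise. The coefficients of $t$ and $t^2$ in $f$ are

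$$f_1=\sum_{a,b}K_{ab}\,c_ac_b^*,\qquad f_2=\sum_{a,b}(\Sigma_{ab}+d_ad_b)\,c_ac_b^*+\mathcal R(\bar h,K).\tag{6}$$

The correction $\mathcal R$ is given in Eq. (S3) and vanishes when $K=0$. The first-stage error thus enters only quadratically or multiplied by $K$.

> **Protocol 2 (Fluctuations and Markovian errors)**
>
> 1. Divide the pivots into groups within which the regions $B$ are disjoint.
> 2. For each group, run through the probes of Lemma 3 on all its pivots in parallel. Prepare unused qubits in $|0\rangle$.
> 3. For each such input and each $t_j$, perform $\nu$ quenches and count the clicks of each pivot.
> 4. Interpolate to estimate $f_1$ and $f_2$.
> 5. Solve Eq. (6) for $\hat K$. Then subtract $\mathcal R(\hat h,\hat K)$, drop $d$, and solve for $\hat\Sigma$.

Every measurement basis is fixed before the shot. A one-qubit pivot needs only single-qubit rotations. A two-qubit pivot also needs one CNOT, since that suffices to map any given two-qubit pure state to $|00\rangle$.

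*Conclusions:* Systematic errors, shot-to-shot fluctuations and local dissipation can be separated using quenches alone. The cost of learning the fluctuations is set by the noise strength $\sigma^2+\gamma$ and is optimal up to logarithms.

The guarantee is asymptotic. The power of $\log(1/\eta)$ is large, grows linearly with $D$, and has not been optimized. We also assume single-site addressing and ideal preparation and readout. Readout errors would add background clicks, and treating them is a natural next step. Errors that vary within a shot remain outside the model.

---

# Supplementary Information

## S1. Short time dynamics

Fix $r\ge3$ and any set $J$ of one or two qubits, with neighbourhoods $S,B,A$ as above. Let $\mathcal L_A$ retain only the terms supported in $A$. It is a Lindbladian, because a principal submatrix of $K$ is positive semidefinite. The induced operator norm of $\mathcal L_A^\dagger$ is at most

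$$\lambda=2\sum_{a\subset A}(1+|h_a|)+2\sum_{a,b\subset A}|K_{ab}| .$$

There are $O(r^D)$ nonzero summands. For large enough $C_0$, Eq. (1) and Minkowski's inequality give

$$\mathbb E\lambda^n\le n!\,\Lambda^n.\tag{S1}$$

**Lemma 1:** If $O$ is supported in $B$ and $0\le m\le r$, then

$$\mathbb E\Big\|e^{t\mathcal L^\dagger}O-\sum_{n<m}\frac{t^n}{n!}(\mathcal L_A^\dagger)^nO\Big\|\le\|O\|(\Lambda t)^m .$$

The same bound holds with $\mathcal L_A$ in the exponent.

**Proof:** Each application of $\mathcal L^\dagger$ enlarges the support by distance at most $R$. Hence $(\mathcal L^\dagger)^nO=(\mathcal L_A^\dagger)^nO$ for $n\le r$. Heisenberg evolution contracts the operator norm, so the integral form of Taylor's remainder has norm at most $\|O\|(\lambda t)^m/m!$. Now apply Eq. (S1). ∎

The next lemma is the standard Chebyshev differentiation bound (see, e.g., Ref. [4]).

**Lemma 2:** Suppose the values of a polynomial of degree at most $r$ are known at the nodes $t_j$ to within $b$. Interpolation gives its coefficients of $t$ and $t^2$ to within $Wb$, where $W=(2r^2/\tau)^2$.

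**Proof:** Let $\ell_j$ be the Lagrange polynomials of the nodes $x_j=\cos(j\pi/r)$. The roots of $\ell_j$ are at most 1, and its leading coefficient has sign $(-1)^j$. Thus $(-1)^j\ell_j^{(m)}(1)\ge0$. The Chebyshev polynomial is $T_r=\sum_j(-1)^j\ell_j$, so

$$\sum_j|\ell_j^{(m)}(1)|=T_r^{(m)}(1)\le r^{2m}\qquad(m=1,2).$$

The substitution $x=1-2t/\tau$ contributes a factor $(2/\tau)^m$. ∎

## S2. Proof of Proposition 1

For terms $a,b$, let $Y$ contain all qubits within distance $R$ of their supports. Then $|Y|=O(1)$. Define the process matrix $\chi(t)$ by

$$\mathrm{Tr}_{Y^c}\,\Phi_t\big(O\otimes I/2^{N-|Y|}\big)=\sum_{P,P'}\chi_{P,P'}(t)\,POP' ,$$

where $P,P'$ are Pauli strings on $Y$. Write $\chi^{(m)}$ for its coefficient of $t^m$. With $\bar{\mathcal L}=\mathbb E\mathcal L$, the coefficients of $t$ and $t^2$ in $\Phi_t$ are $\bar{\mathcal L}$ and

$$\tfrac12\bar{\mathcal L}^2+\tfrac12\mathbb E\,\mathcal H_{h-\bar h}^2=\tfrac12\bar{\mathcal L}^2+\mathcal D_\Sigma .$$

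A contribution to $\chi_{P,P'}$ has left factor $P\otimes P''$ and right factor $P'\otimes P''$, with the same string $P''$ outside $Y$. Take $P=P_a$ and $P''\ne I$. Then both factors differ from the identity, and the left one has diameter greater than $R$. No such contribution occurs in $\bar{\mathcal L}$ or $\mathcal D_\Sigma$. Since $\sum K_{ab}P_bP_a$ is Hermitian, it follows that

$$\bar h_a=-\mathrm{Im}\,\chi^{(1)}_{P_a,I},\qquad K_{ab}=\chi^{(1)}_{P_a,P_b},\qquad \Sigma_{ab}=\chi^{(2)}_{P_a,P_b}-\Gamma_{ab}(\bar h,K).\tag{S2}$$

Here $\Gamma_{ab}$ is the contribution of $\frac12\bar{\mathcal L}^2$. It is a known quadratic polynomial, with bounded coefficients, in the $O(1)$ parameters within distance $2R$ of $Y$.

The matrix $\chi(t)$ is a fixed linear function of the numbers $2^{-N}\mathrm{Tr}[P\,\Phi_t(P')]$. To estimate one of them, record zero unless the input axes match $P'$ and the output axes match $P$ on their respective supports. If they match, record the product of the corresponding signs times $3^{|P|+|P'|}$, where $|P|$ is the weight. This estimator is unbiased and bounded by a constant.

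There are $O(N^2r)$ quantities to estimate. Put $L=\log(CN^2r/\delta)$. With $\nu$ shots per node, Hoeffding's inequality bounds all their errors by $C\sqrt{L/\nu}$, with probability at least $1-\delta$.

Apply Lemma 1 with $J$ containing a qubit from each support, and then Lemma 2. The errors in Eq. (S2) are at most $CW(4^{-r}+\sqrt{L/\nu})$. Since $W$ is polynomial in $r$, it suffices to take $r=O(\log(1/\xi))$ and $\nu=O(W^2L/\xi^2)$. ∎

## S3. Proof of Theorem 1

We use four lemmas. Throughout, $|\hat h_a|\le1$, $\|d\|_\infty\le\xi$ and $0\le t\le\tau$. The full input $\rho=|\Psi\rangle\langle\Psi|$ is a known pure product state that equals $\psi$ on $B$.

### A. A complete set of probes

**Lemma 3:** Each pivot has a list of $O(1)$ probes with the following property. Any matrix $M$ indexed by the terms touching $J$ is recovered from the numbers $\sum M_{ab}c_ac_b^*$ by a linear map of norm $O(1)$.

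**Proof:** Pad $M$ with zeros so that it is indexed by all Pauli strings on $S$ that are nontrivial on $J$. The vector $c$ is then a tensor product of a factor for $J$ and a factor for each $k\in S\setminus J$. It suffices to show that, in each factor, the matrices $cc^\dagger$ span all matrices.

For a qubit $k$, the data are $\langle\varphi_k|\mathcal M(|\psi_k\rangle\langle\psi_k|)|\varphi_k\rangle$, where $\mathcal M(O)=\sum M_{PP'}POP'$. The four tetrahedral projectors form an operator basis. The data therefore determine $\mathcal M$, and hence $M$.

For $J$, we have $c_P=\langle v|P|u\rangle$ with $P\neq I$. Suppose that $\sum M_{PP'}c_Pc_{P'}^*=0$ for all allowed $u,v$. Up to normalization, these pairs are parametrized by

$$u=\bigotimes_{k\in J}u_k,\qquad \langle v|=(y^Tu)\,x^T-(x^Tu)\,y^T .$$

Thus $c$ is a holomorphic polynomial in $z=((u_k),x,y)$. A polynomial in $z$ and $z^*$ that vanishes identically has zero coefficients. Consequently $\sum M_{PP'}c_P(z)c_{P'}(z')^*=0$ for independent $z,z'$.

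The vectors $c(z)$ span their space. Otherwise some nonzero traceless $O$ would satisfy $\langle v|O|u\rangle=0$ for all allowed pairs, so every product vector would be an eigenvector of $O$. The computational basis would make $O$ diagonal, and $|+\rangle^{\otimes|J|}$ would make it scalar, a contradiction. Hence $M=0$.

We can therefore fix a spanning list of $(4^{|J|}-1)^2$ pairs $(u,v)$. The resulting inverse depends only on $|J|$ and $|S|$, so its norm is $O(1)$. ∎

### B. Clicks are rare

The denominator in Eq. (4) has modulus at least $\kappa=3^{-|S|/2}$ at $t=0$, and the numerator vanishes there. Since $\|\hat H_B\|=O(r^D)$, we may choose $C_0$ so that $\|e^{-iz\hat H_B}-I\|\le\kappa/2$ for complex $|z|\le1/\Lambda$. On this disc $g$ is analytic and $|g|\le1$. Its Taylor coefficients therefore obey $g_0=0$ and $|g_n|\le\Lambda^n$.

Define $\Omega(t)=\langle\omega(t),\varphi|\otimes I$ and $Q(t)=\Omega(t)^\dagger\Omega(t)$. Both are polynomials in $t$, with coefficients $\Omega_n$ and $Q_n$, and

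$$f(t)=\mathrm{Tr}[Q(t)\Phi_t(\rho)],\qquad\|\Omega_n\|\le\Lambda^n,\qquad\|Q_n\|\le(n+1)\Lambda^n,\qquad\|Q(t)\|\le2 .$$

The next lemma is the central step. It uses a linked-cluster cancellation of the kind underlying Ref. [11].

**Lemma 4:** Let $H'=\sum_{a\subset A}h'_aP_a$, where $h'_a=\hat h_a$ for $a\subset B$ and the other coefficients are arbitrary. The Taylor series of $\Omega(t)e^{-itH'}\Psi$ vanishes through order $r$. Moreover, $\tilde g$ can be computed in $e^{O(r)}$ arithmetic operations.

**Proof:** Introduce one variable $x_a$ for each term in $A$. For $w\in\{u,v\}$, define

$$M_w(x)=\langle w,\varphi|\,e^{-i\sum_{a\subset A}x_aP_a}\,|\psi\rangle .$$

This is a power series whose coefficients are operators on $A\setminus B$. Let $F(x)$ be the scalar ratio in Eq. (4), with $t\hat h_a$ replaced by $x_a$.

Take a set $T$ of at most $r$ terms, and set all other variables to zero. Let $T_0\subset T$ contain the terms linked to $J$ by a chain of overlapping terms of $T$. Then $Y=J\cup\mathrm{supp}\,T_0$ lies in $B$, and no term of $T\setminus T_0$ touches $Y$. Both the exponential and the boundary vectors factor between $Y$ and its complement. Hence

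$$M_w=m_w(x_{T_0})\,Z(x_{T\setminus T_0}),$$

where $m_w$ is scalar, $m_u(0)\ne0$, and $Z$ does not depend on $w$.

The same factorization within $B$ gives $F=m_v/m_u$. So $M_v-FM_u$ vanishes under this restriction. Every monomial of degree at most $r$ involves at most $r$ variables. Therefore $M_v-FM_u$ contains no such monomial.

Now substitute $x_a=th'_a$, which turns $F$ into $g(t)$. Since $g-\tilde g=O(t^{r+1})$, the first claim follows.

The identity $F=m_v/m_u$ also shows that, through degree $r$, only variable sets with $T=T_0$ occur in $F$. There are $e^{O(r)}$ such sets, because the overlap graph of the terms has bounded degree. The part of $F$ with variable set exactly $T$ is

$$\sum_{T'\subset T}(-1)^{|T\setminus T'|}F|_{T'} .$$

Each restriction involves $O(r)$ qubits. Its first $r$ coefficients in $t$ are obtained by matrix multiplication and series division in $e^{O(r)}$ operations. ∎

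**Lemma 5:** Equation (5) holds.

**Proof:** By Lemma 1, replacing $\mathcal L$ with $\mathcal L_A$ changes $f$ by at most $4\cdot4^{-r}$. By Duhamel's formula, removing the dissipator from $\mathcal L_A$ changes it by at most $4t\sum_{a,b\subset A}|K_{ab}|\le C\gamma$.

It remains to bound $\mathbb E\|\Omega(t)e^{-itH_A}\Psi\|^2$, where $H_A=\sum_{a\subset A}h_aP_a$. Let $H'$ have coefficients $\hat h_a$ for $a\subset B$, and the actual random coefficients $h_a$ on the other terms in $A$. Then

$$\|\Omega(t)e^{-itH_A}\Psi\|\le\|\Omega(t)e^{-itH'}\Psi\|+\sqrt2\,t\sum_{a\subset B}|h_a-\hat h_a| .$$

The last sum has $O(r^D)$ terms, and $t=O(r^{-D})$. The mean square of the second summand is thus at most $C(\sigma^2+\xi^2)$.

In the first summand, expand the exponential multiplying $\Omega_nt^n$ through degree $r-n$. The polynomial parts cancel by Lemma 4. Since $\|H'\|\le\lambda/2$, the remainders give

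$$\|\Omega(t)e^{-itH'}\Psi\|\le\sum_{n=0}^r(\Lambda t)^n\frac{(\lambda t/2)^{r+1-n}}{(r+1-n)!}.$$

Equation (S1) implies $(\mathbb E\lambda^{2m})^{1/2}\le(2\Lambda)^mm!$. The root mean square of this sum is therefore at most $(r+1)4^{-r-1}\le2^{-r}$. ∎

### C. The signal in the clicks

**Lemma 6:** On $[0,\tau]$, $f$ is within $C2^{-r}$ of its Taylor polynomial of degree $r-1$. Equation (6) holds with

$$\mathcal R(h,K)=\mathrm{Tr}[Q_1\mathcal D_K\rho]+\tfrac12\mathrm{Tr}\big[Q_0(\mathcal H_h\mathcal D_K+\mathcal D_K\mathcal H_h+\mathcal D_K^2)\rho\big].\tag{S3}$$

If $\hat K$ obeys the same range restriction as $K$ and $|\hat K_{ab}|\le1$, then

$$|\mathcal R(\bar h,K)-\mathcal R(\hat h,\hat K)|\le C\Lambda^2\Big(\gamma\xi+\max_{a,b}|\hat K_{ab}-K_{ab}|\Big).\tag{S4}$$

**Proof:** Apply Lemma 1 to each $Q_n$ with $m=\max\{r-n,0\}$. The total remainder is at most

$$\sum_{n<r}(n+1)4^{-r}+\sum_{n\ge r}(n+1)4^{-n}\le C2^{-r}.$$

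Write $\Psi=\psi\otimes\Xi$. Because $v\perp u$, we have $\Omega_0\Psi=0$ and $\Omega_0P_a\Psi=c_a\Xi$. Differentiating Eq. (4) gives $\Omega_1\Psi=i\sum_a\hat h_ac_a\Xi$. Hence

$$\Omega(t)e^{-itH_h}\Psi=-it\sum_a(h_a-\hat h_a)c_a\,\Xi+O(t^2).$$

Through second order, the contributions to $f$ containing no dissipator thus sum to $t^2\sum(\Sigma_{ab}+d_ad_b)c_ac_b^*$.

The remaining first-order contribution is $\mathrm{Tr}[Q_0\mathcal D_K\rho]$. Its anticommutator part vanishes because $Q_0\rho=\rho Q_0=0$, leaving $\sum K_{ab}c_ac_b^*$. The remaining second-order contribution is $\mathbb E\mathcal R(h,K)$. This equals $\mathcal R(\bar h,K)$, since $\mathcal R$ is affine in $h$.

Only terms in $A$ contribute to Eq. (S3). Restricted to $A$, the maps $\mathcal H_h$ and $\mathcal D_K$ have norm at most $C\Lambda$ times their largest coefficient. Also $\|Q_1\|\le2\Lambda$. Changing first $\bar h$ to $\hat h$, and then $K$ to $\hat K$, gives Eq. (S4). ∎

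### D. Proof of the theorem

Set $\xi=\eta/(C_1W\Lambda^2)$ for a large constant $C_1$. Take the least $r\ge3$ for which $2^{-r}\le\xi^2$. Since $W\Lambda^2$ is polynomial in $r$, we have $r=O(\log(1/\eta))$.

Run Protocol 1, with its own interpolation degree, at accuracy $\xi$ and failure probability $\delta/2$. Condition on its success. Clipping $\hat h$ does not increase its error, because $|\bar h_a|\le1$.

*Statistical error.* Each shot of Protocol 2 gives $\|\omega(t_j)\|^2$ times a click indicator. This variable lies in $[0,2]$ and has mean $f(t_j)$. By Lemma 5, its variance is at most $2f(t_j)\le C(s+\xi^2)$.

Take $\nu=\lceil L/\xi^2\rceil$, with $L=\log(CN^2r/\delta)$. By Bernstein's inequality and a union bound, with probability at least $1-\delta/2$ every empirical mean has error at most

$$C\Big(\sqrt{(s+\xi^2)L/\nu}+L/\nu\Big)\le C\xi(\sqrt s+\xi).$$

*Reconstruction.* Lemmas 2 and 6 give all $f_1$ and $f_2$ to within $CW\xi(\sqrt s+\xi)$. Every covered pair touches a common pivot, so Lemma 3 gives the covered entries of $K$ to the same order.

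Set the uncovered and out-of-range entries of $\hat K$ to zero, which is their true value. Project the other entries onto the unit disc, which does not increase their error. Now use Eq. (S4), $|d_ad_b|\le\xi^2$ and $\gamma\le\sqrt s$. A second application of Lemma 3 gives

$$|\hat\Sigma_{ab}-\Sigma_{ab}|\le CW\Lambda^2\xi(\sqrt s+\xi).$$

For $C_1$ large enough, these bounds imply Eq. (2).

*Cost.* The region $B$ of a pivot meets those of $O((\Delta+1)r^D)$ other pivots. Greedy colouring produces that many groups. Each group needs $O(r\nu)$ shots, which gives the stated total together with Proposition 1.

Each $\tilde g$ costs $e^{O(r)}=\mathrm{poly}(1/\eta)$ operations. Each $\mathcal R$ is a sum of $\mathrm{poly}(r)$ products of one- and two-qubit matrix elements. The classical computation is therefore polynomial. ∎

## S4. Proof of Theorem 2

### A. The hard instances

Give each relevant qubit the Hamiltonian

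$$H_{x,z}=\sqrt{1-x}\,Z+z\sqrt x\,X,\qquad 0\le x\le\sigma^2,$$

where $z=\pm1$ is an unbiased sign drawn in each shot. The coefficient of $X$ has variance $x$. Since $H_{x,z}^2=I$,

$$U_{x,z}=e^{-itH_{x,z}}=\cos t-i\sin t\,H_{x,z}.\tag{S5}$$

The fluctuations leave the spectrum unchanged, so their effect does not accumulate with time.

Add the dissipator $\gamma\sum_{P=X,Y,Z}(P\rho P-\rho)$ on each such qubit. It commutes with the unitary evolution and replaces the qubit by $I/2$ with probability

$$q=1-e^{-4\gamma t}\ge\tfrac12\gamma\min\{t,1\}\ge\tfrac12\gamma\sin^2t.\tag{S6}$$

All other qubits are idle. Shots with $\sin t=0$ give no information about $x$ or the signs, so we disregard them. Sums over outcomes below may be replaced by integrals.

### B. One variance

Use one qubit and compare $x_0=\sigma^2-3\zeta$ with $x_1=\sigma^2$. Let $\pi_0,\pi_1$ be the outcome distributions of an arbitrary shot. We bound $b=1-\sum_e\sqrt{\pi_0(e)\pi_1(e)}$ in two ways.

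First, Eq. (S5) gives $\|U_{x_0,z}-U_{x_1,z}\|\le6\zeta/\sigma$. Joint concavity and monotonicity of the root fidelity then give $b\le18\zeta^2/\sigma^2$, for any input and ancilla.

Second, suppose $\gamma>0$, and let $\chi_x$ be the $4\times4$ Pauli process matrix of the averaged channel. Depolarization ensures $\chi_x\succeq(q/4)I$. Averaging over $z$ removes all entries proportional to $\sqrt x$. The remaining dependence on $x$ is through

$$x\sin^2t,\qquad(1-x)\sin^2t,\qquad\sqrt{1-x}\,\sin t\cos t .$$

Hence $\|\chi_{x_1}-\chi_{x_0}\|\le C\zeta|\sin t|$.

For an input $\rho$ and measurement effects $\Pi_e$, define $(E_e)_{P'P}=\mathrm{Tr}[\Pi_eP\rho P']$. Then $E_e\succeq0$, $\sum_e\mathrm{Tr}E_e=4$ and $\pi_k(e)=\mathrm{Tr}[\chi_{x_k}E_e]$. Using Eq. (S6),

$$b\le\sum_e\frac{(\pi_1(e)-\pi_0(e))^2}{\pi_0(e)}\le\frac{16\|\chi_{x_1}-\chi_{x_0}\|^2}{q}\le\frac{C\zeta^2}\gamma .$$

Together the two bounds give $b\le C\zeta^2/s$. Conditioning on successive outcomes shows that the Hellinger affinity of the two records of $n$ adaptive shots is at least $1-Cn\zeta^2/s$. A successful estimator forces their total variation distance to be at least $1/3$, and hence their affinity to be at most $\sqrt{8/9}$. This proves (a).

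### C. Correlations

Use $m=\Delta+1$ qubits with $x=\sigma^2$, taking $m=2$ for (b). Under the null hypothesis the signs are independent. Under alternative $(i,j)$ their distribution is

$$2^{-m}(1+\theta z_iz_j),\qquad\theta=3\zeta/\sigma^2\le\tfrac12 .$$

The covariance of the coefficients of $X_i$ and $X_j$ changes from $0$ to $3\zeta$.

We may assume that each input is a pure product state, by revealing any random choice used to prepare it. We may also absorb the idle qubits into the measurement and refine its effects to rank one. The effects $|e\rangle\langle e|$ can be taken to be products when the measurement is separable.

*The output states.* Before depolarization, the two possible outputs of qubit $i$ can be written, in a suitable basis and up to phases, as

$$\sqrt{1-p_i}\,|0\rangle+z_i\sqrt{p_i}\,|1\rangle,\qquad p_i\le\tfrac12 .$$

Equation (S5) gives $p_i\le p_*:=\sigma^2\sin^2t$. In that basis let $a_i=|0\rangle\langle1|$, $n_i=a_i^\dagger a_i$ and $\tilde X_i=a_i+a_i^\dagger$. After depolarization the state is

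$$\rho_i^{1/2}(I+z_i\beta_i\tilde X_i)\rho_i^{1/2},\qquad\rho_i=\mathrm{diag}(1-p_i',p_i'),\qquad p_i'=(1-q)p_i+q/2 .$$

Put $\bar p=p_*+q/2$, so that $p_i'\le\bar p$. Matching the off-diagonal entries gives

$$\beta_i^2=\frac{(1-q)^2p_i(1-p_i)}{p_i'(1-p_i')}\le\frac{(1-q)p_i}{p_i'}\le\frac{p_*}{\bar p},$$

where we set $\beta_i=0$ if $p_i'=0$.

The null output is $\rho=\bigotimes_i\rho_i$. The output under alternative $(i,j)$ is $\rho^{1/2}(I+\theta\beta_i\beta_j\tilde X_i\tilde X_j)\rho^{1/2}$.

*Information in one shot.* For an outcome $e$, let $y$ be the unit vector proportional to $\rho^{1/2}|e\rangle$. Under the null hypothesis, $\mathbb E|y\rangle\langle y|=\rho$. The likelihood ratio is $1+\theta\beta_i\beta_j\langle\tilde X_i\tilde X_j\rangle_y$, and it has mean 1.

We have $-\log(1+w)\le-w+w^2$ for $|w|\le\frac12$. The relative entropy of the null outcome distribution with respect to the alternative therefore obeys

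$$D_{ij}\le\theta^2(p_*/\bar p)^2\;\mathbb E\langle\tilde X_i\tilde X_j\rangle_y^2.\tag{S7}$$

Now $\langle\tilde X_i\tilde X_j\rangle=2\mathrm{Re}\langle a_i^\dagger a_j\rangle+2\mathrm{Re}\langle a_ia_j\rangle$. The Cauchy–Schwarz inequality gives

$$\langle\tilde X_i\tilde X_j\rangle_y^2\le8\langle n_i\rangle_y\langle n_j\rangle_y+8\langle n_in_j\rangle_y.\tag{S8}$$

For a separable measurement, $y$ is a product vector. The right side of Eq. (S8) then has mean $16\,\mathrm{Tr}[\rho\,n_in_j]\le16\bar p^2$. Thus

$$D_{ij}\le16\theta^2p_*^2\le C\zeta^2.\tag{S9}$$

For a general measurement, put $\hat n=\sum_in_i$. The sum of Eq. (S8) over $i\ne j$ is at most $16\langle\hat n^2\rangle_y$, whose mean is at most $16(m\bar p+m^2\bar p^2)$. Equation (S6) gives $\bar p\ge\frac14s\sin^2t$. Substituting in Eq. (S7),

$$\frac1{m\Delta}\sum_{i\ne j}D_{ij}\le16\theta^2p_*^2\Big(\frac1{\Delta\bar p}+2\Big)\le C\zeta^2\Big(\frac1{\Delta s}+1\Big).\tag{S10}$$

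*Adaptive protocols.* By the chain rule, the relative entropy of a full record is the sum of the one-shot relative entropies, averaged over histories under the null hypothesis. This distribution of histories is the same for every pair $(i,j)$. For $n$ shots, the bounds (S9) and (S10) are therefore multiplied by $n$.

A successful protocol distinguishes the null hypothesis from each alternative. By Pinsker's inequality, each full-record relative entropy is then at least $2/9$. Equation (S9) proves (b), and Eq. (S10) proves (c). ∎
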